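\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cNb}{\bar{\mathcal N}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\pf}{\partial^{f}}
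\newcommand{\MT}{\mathit{MT}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pic}{pic}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1:}}

\begin{document}

\title{Classifying spaces of discrete cobordism categories in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juer and Tillmann computed the localisations of eight discrete categories of surfaces and conjectured that their classifying spaces have no higher homotopy. Steinebrunner has since computed the classifying space of the closed oriented category. Here we determine all eight as infinite loop spaces, including the non-orientable, open and open-closed cases. The conjecture fails for each of them, and it holds rationally exactly when intervals are excluded from the objects. As a consequence we describe the invertible field theories on these categories with values in any symmetric monoidal $\infty$-category.
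\end{abstract}

\maketitle

\section{Introduction}

In Atiyah's formulation \cite{A}, a topological field theory (TFT) is a symmetric monoidal functor on a category whose morphisms are equivalence classes of cobordisms. An invertible theory with values in vector spaces sees only the localisation of that category, that is, the fundamental groupoid of its classifying space. When higher categories are admitted as targets, an invertible theory sees the whole classifying space with its infinite loop structure. For the topological cobordism categories, which remember diffeomorphism groups, this space was found in \cite{GTMW}. The discrete categories are simpler to define, but their classifying spaces have been harder to identify.

In dimension two, Tillmann \cite{T} split the classifying space of the closed oriented category into a circle and a simply connected factor. Juer and Tillmann \cite{JT} went on to admit non-orientable surfaces, free boundary and intervals. They showed that the localisation of each of the eight categories listed below is equivalent to $\Z$ or $\Z^2$, and used this to classify invertible TFTs with values in complex vector spaces. They also conjectured that each classifying space is that of the localisation, and so is a circle or a torus \cite[Conjecture 5.3]{JT}.

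The closest later work is by Steinebrunner. In \cite{St1} he computed the classifying spaces of the discrete cobordism categories in dimension one. In \cite{St2} he proved that the classifying space of the closed oriented surface category is
\[
S^1\times\tau_{\geq3}Q\Big(\bigvee\nolimits_{g\geq0}S^2\Big),
\]
where $\tau_{\geq3}$ is the $2$-connected cover. For that category the conjecture is thus false integrally and true rationally. To our knowledge the other seven classifying spaces have not been computed. The work on open and open-closed surfaces in \cite{BCR,H,BSZ} concerns categories that retain mapping class groups or diffeomorphism groups.

Our aim is to compute all eight. Three features appear that are absent from the closed oriented case. In an unoriented category, an orientable surface contributes a copy of $\RP^\infty$, which records the reversal of its orientation. When intervals are allowed as objects, the free boundary contributes a shifted Madsen--Tillmann spectrum, and the conjecture fails even rationally. When circles are excluded as objects, each surface contributes a further space built from its boundary circles, and the rational homotopy groups acquire infinite rank.

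The method owes much to \cite{St1,St2}. The factorisation categories of section 4, their contraction by means of discs, and the decomposition of the nerve in Theorem \ref{thm:split} are adapted from there. In place of the surgery theorem of \cite{St2} we give a direct argument that merges all components of a surface into one. Merging components is the device behind \cite{T} and \cite[Theorem 2.6]{JT}, and passing to the free boundary is modelled on Genauer's sequence \cite{G}. The only classifying space of a cobordism category that we need as input is the one-dimensional one.

\medskip
\noindent{\bf Outline and results:}

We keep the notation of \cite{JT}.
\begin{description}
\item[$\cK$] Compact $1$-manifolds and all compact cobordisms, up to homeomorphism relative to source and target. Free boundary is allowed.
\item[$\cNb$] The full subcategory of $\cK$ on the unions of circles.
\item[$\cN$] The subcategory of $\cNb$ of cobordisms without free boundary.
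\item[$\cO$] The subcategory of $\cK$ on the unions of intervals, in which no component of a cobordism is a closed surface.
\item[$\cS$] The oriented version of $\cK$. The oriented versions of the other three are $\cS\cap\cNb$, $\cS\cap\cN$ and $\cS\cap\cO$.
\end{description}
For $\cC$ one of these, $B\cC$ is the infinite loop space of a connective spectrum $k(\cC)$. We write $\Sph^n$ for the suspension spectrum of $S^n$, and $\mathit{MTSO}(2)$, $\mathit{MTO}(2)$ for the Thom spectra of the negative of the universal plane bundle over $BSO(2)$, $BO(2)$. Let $\cI_w$ be the category of sets $J$ with $1\leq|J|\leq w$ and injections, and for a space $X$ put
\[
R_w(X)=\hocolim_{J\in\cI_w^{\mathrm{op}}}X^J .
\]

\begin{theorem}\label{thm:main}
For each of the eight categories $\cC$ there is an equivalence of spectra
\[
k(\cC)\simeq\big(S^1\wedge H\Z^r\big)\vee\tau_{\geq3}\big(S^2\wedge\MT_\cC\big)\vee\bigvee_\Sigma\tau_{\geq3}\big(\Sph^2\wedge(X_\Sigma)_+\big).
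\]
Here $\Sigma$ runs over the connected non-empty surfaces in $\End_\cC(\emptyset)$, and the remaining data are as follows, with $w$ the number of boundary circles of $\Sigma$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\cC&r&\MT_\cC&X_\Sigma,\ \Sigma\text{ orientable}&X_\Sigma,\ \Sigma\text{ non-orientable}\\ \hline
\cS\cap\cN&1&*&*&\\
\cN&1&*&\RP^\infty&*\\
\cS\cap\cNb&2&*&*&\\
\cNb&2&*&\RP^\infty&*\\
\cS&1&\mathit{MTSO}(2)&*&\\
\cK&1&\mathit{MTO}(2)&\RP^\infty&*\\
\cS\cap\cO&1&\mathit{MTSO}(2)&R_w(BSO(2))&\\
\cO&1&\mathit{MTO}(2)&R_w(BSO(2))_{h\Z/2}&R_w(BO(2))
\end{array}
\]
In the last row $\Z/2$ acts on $BSO(2)$ through conjugation by a reflection.
\end{theorem}

On fundamental groups this recovers the localisations of \cite{JT}. The first row is Steinebrunner's theorem, and the other seven rows are the new content.

In section 2 we define a functor $\Psi\colon\cC\to\cD$ which remembers only the free boundary and the Euler characteristic of a cobordism, and we compute $k(\cD)$. This gives the first two summands.

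In section 3 we show that $\Psi$ becomes an equivalence on the part of the nerve in which every component of the surface reaches the source or the target; see Theorem \ref{thm:Y}.

Section 4 deals with the remaining components. We compute the factorisation category of each connected surface in Theorem \ref{thm:F} and split $k(\cC)$ in Theorem \ref{thm:split}.

In section 5 we assemble these results, compute the rational homotopy groups, decide the conjecture in every case and describe the invertible TFTs.

Appendix A collects the tools from homotopy theory that are used along the way.

\section{Cobordism categories and the functor $\Psi$}

\subsection{Conventions}
From now on $\cC$ is one of the eight categories. We take as objects all compact $1$-manifolds of the permitted kind, rather than a skeleton. We call $\cC$ \emph{oriented} if $\cC\subset\cS$, and in that case all manifolds are oriented and all homeomorphisms preserve orientation. We call $\cC$ \emph{open} if $\cC\subset\cO$.

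Put $e=I$ if $\cC$ is open and $e=S^1$ otherwise. For a union $T$ of copies of $e$, let $\eta_T\colon\emptyset\to T$ consist of one disc for each component of $T$, and write $\eta=\eta_e$.

A component of $W\colon M\to N$ is \emph{floating} if it is disjoint from $M\sqcup N$. It may have free boundary. A morphism is determined by its non-floating components and by the number of floating components of each homeomorphism type. If there are no floating components, then $\pi_0W$ is a quotient of $\pi_0M\sqcup\pi_0N$ and so depends only on the morphism.

The closure $\pf W$ of the free boundary is a one-dimensional cobordism from $\partial M$ to $\partial N$, which we consider up to relative homeomorphism. We also put
\[
\theta(W)=\chi(N)-\chi(W).
\]
Both $\pf$ and $\theta$ are symmetric monoidal functors. The functor $\theta$ differs from the functor $\Theta$ of \cite{JT} by the change in the number of circles from $M$ to $N$. We use the classification of surfaces in the following form.

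\begin{lemma}\label{lem:class}
Let $W,W'\colon M\to N$ be connected, with $\pf W=\pf W'$ and $\theta(W)=\theta(W')$. If $\cC$ is oriented, or if both surfaces are non-orientable, then $W=W'$ in $\cC$.
\end{lemma}
\begin{proof}
The first hypothesis gives a homeomorphism $\partial W\to\partial W'$ fixing $M\sqcup N$, and the second says that the genera agree. In the oriented case every orientation preserving homeomorphism of the boundaries extends to the surfaces. In the non-orientable case every homeomorphism of the boundaries extends.
\end{proof}

\subsection{The category $\cD$}
Every one-dimensional cobordism $\Gamma\colon\partial M\to\partial N$ is the free boundary of a surface $W_\Gamma\colon M\to N$, since we may fill in the circles of $M\cup\Gamma\cup N$ with discs. In the oriented case, all surfaces $M\to N$ with free boundary $\Gamma$ have the same value of $\theta$ modulo $2$. Indeed, the Euler characteristic of an oriented surface has the parity of its number of boundary circles.

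\begin{definition}
The category $\cD$ has the same objects as $\cC$. A morphism $M\to N$ is a pair $(\Gamma,t)$ of a cobordism class $\Gamma\colon\partial M\to\partial N$ and an integer $t$. If $\cC\subset\cN$ we require $\Gamma=\emptyset$. If $\cC$ is oriented we require $\Gamma$ to be oriented and $t\equiv\theta(W_\Gamma)\bmod2$. Composition and monoidal product are given by gluing and disjoint union in $\Gamma$, and by addition in $t$. We let $\Psi=(\pf,\theta)\colon\cC\to\cD$.
\end{definition}

To compute $k(\cD)$ we need the one-dimensional case. For $G=SO$ or $O$, let $\cB$ be the category of null-bordant $0$-manifolds and classes of cobordisms between them, oriented or unoriented respectively.

\begin{theorem}[Steinebrunner]\label{thm:dim1}
The group $\pi_1B\cB$ is generated by the circle. It has order $2$ for $G=SO$ and is trivial for $G=O$. Moreover $\tau_{\geq2}k(\cB)\simeq\tau_{\geq3}(S^2\wedge\mathit{MTG}(2))$.
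\end{theorem}

See \cite[Theorem A]{St1}, and \cite[Theorem 5.13]{St1} for the unoriented case. As we have rephrased the result, we recall how this form arises. Deleting circles from $\cB$, or from its topological version $\cB^{\mathrm{top}}$, gives equivalent categories $\cB^{\mathrm{red}}$. The reduction sequences \cite[Theorem B]{St1}, which hold for any tangential structure, are compatible cofibre sequences
\[
\Sph^1\wedge BG(2)_+\to k(\cB^{\mathrm{top}})\to k(\cB^{\mathrm{red}}),\qquad
S^1\wedge H\Z\to k(\cB)\to k(\cB^{\mathrm{red}}).
\]
By \cite{GTMW}, $k(\cB^{\mathrm{top}})\simeq\tau_{\geq1}(S^1\wedge\mathit{MTG}(1))$. The leftmost map is the suspended Pontryagin--Thom map of the universal circle bundle, which is the second map of the cofibre sequence
\[
\mathit{MTG}(2)\to\Sph^0\wedge BG(2)_+\to\mathit{MTG}(1).
\]
So $k(\cB^{\mathrm{red}})\simeq\tau_{\geq1}(S^2\wedge\mathit{MTG}(2))$. Now $\pi_{-1}\mathit{MTG}(2)=0$, and the Euler characteristic maps $\pi_0\mathit{MTG}(2)$ isomorphically onto $2\Z$ or $\Z$ respectively. The theorem follows from the long exact sequence for $k(\cB)$.

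\begin{proposition}\label{prop:D}
With $r$ and $\MT_\cC$ as in Theorem \ref{thm:main},
\[
k(\cD)\simeq(S^1\wedge H\Z^r)\vee\tau_{\geq3}(S^2\wedge\MT_\cC).
\]
\end{proposition}
\begin{proof}
Suppose first that $\cC\subset\cNb$. Every morphism $(\emptyset,t)$ is invertible, so all objects of $\cD$ are isomorphic and $\cD$ is equivalent to the commutative monoid $\End_\cD(\emptyset)$. This monoid is isomorphic to $\Z$ if $\cC\subset\cN$, and to $\N\times\Z$ otherwise. Hence $k(\cD)\simeq S^1\wedge H\Z^r$.

Now suppose that intervals are allowed. Let $\cB'$ have the objects of $\cC$, with the cobordisms $\partial M\to\partial N$ as morphisms $M\to N$. Then $M\mapsto\partial M$ is an equivalence $\cB'\to\cB$. In the unoriented case $\cD=\cB'\times\Z$. In the oriented case $\cD$ is the kernel of the functor
\[
\epsilon\colon\cB'\times\Z\to\Z/2,\qquad(\Gamma,t)\mapsto t-\theta(W_\Gamma).
\]
Every object has an automorphism $(1,1)$ on which $\epsilon$ is non-zero, so $\cD$ is equivalent to the double covering classified by $\epsilon$.

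By Theorem \ref{thm:dim1}, in both cases $\tau_{\geq2}k(\cD)\simeq\tau_{\geq3}(S^2\wedge\MT_\cC)$, and $\pi_1B\cD$ is infinite cyclic, generated by the endomorphism $(S^1,-1)$ of $\emptyset$. This endomorphism defines a symmetric monoidal functor $\N\to\cD$, and hence a map $S^1\wedge H\Z\to k(\cD)$ which is an isomorphism on $\pi_1$. Together with $\tau_{\geq2}k(\cD)\to k(\cD)$ it gives the equivalence.
\end{proof}

\section{Cobordisms without floating components}

For a simplex
\[
\sigma=\big(M_0\xrightarrow{W_1}M_1\to\dots\xrightarrow{W_n}M_n\big)
\]
of the nerve $N\cC$, write $W_{ij}\colon M_i\to M_j$ for the composite, with $W_{ii}$ the identity. Let $Y\subset N\cC$ consist of the simplices for which $W_{0n}$ has no floating component. A floating component of $W_{ij}$ is also one of $W_{0n}$, so $Y$ is a simplicial subset. In this section we prove the following.

\begin{theorem}\label{thm:Y}
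The map $\Psi\colon|Y|\to B\cD$ is a weak equivalence.
\end{theorem}

\subsection{Marking components}
We shall need to choose which components to merge, and we first show that the space of choices is contractible. The argument is a combinatorial relative of the contractibility of the Ran space \cite[\S3.4.1]{BD}.

Let $Z$ be the simplicial set whose $n$-simplices are tuples $(\sigma;A_1,\dots,A_n)$ with $\sigma\in Y_n$ and $A_i\subset\pi_0W_i$. An inner face replaces $A_i,A_{i+1}$ by the union of their images in $\pi_0(W_{i+1}W_i)$. An outer face omits $A_1$ or $A_n$, and a degeneracy inserts the empty subset.

\begin{lemma}\label{lem:ran}
The projection $p\colon Z\to Y$ is a weak equivalence.
\end{lemma}
\begin{proof}
By A.1 it suffices to show that the pullback of $Z$ along each simplex $\sigma\colon\Delta^n\to Y$ is contractible. This pullback is the nerve of a category $\cE$ with objects $0,\dots,n$. For $i\leq j$ its morphisms $i\to j$ are the subsets of $\pi_0W_{ij}$, and they compose by taking the union of the images.

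For a component $v$ of $W_k$, define $L_v\colon\cE\to\cE$ as follows. It fixes the objects. If $i<k\leq j$, it adds to $A\colon i\to j$ the component of $W_{ij}$ containing $v$. It fixes all other morphisms. This is a functor.

Let $u$ be a component of $M_k$, and let $u^-$ and $u^+$ be the components of $W_k$ and $W_{k+1}$ that contain it. We read $L_{u^-}$ as the identity if $k=0$, and $L_{u^+}$ as the identity if $k=n$. There is a natural transformation $L_{u^+}\Rightarrow L_{u^-}$ given by $\{u\}$ at the object $k$ and by the identity at all other objects. Indeed, for $A\colon i\to j$, both composites in the naturality square equal $A$ together with the component containing $u$ if $i\leq k\leq j$, and both equal $A$ otherwise.

Since $\sigma\in Y$, each $v$ is joined to $M_0$ or $M_n$ by a sequence of such adjacencies. So each $BL_v$ is homotopic to the identity, and the same holds for the composite $L$ of all the $L_v$. The functor $L$ takes values in the subcategory $\cE'$ that has all the endomorphisms of $\cE$ but, for $i<j$, only the morphism $\pi_0W_{ij}\colon i\to j$. The morphisms $\pi_0W_{0i}\colon0\to i$ form a natural transformation from the constant functor at $0$ to the identity of $\cE'$. Thus the identity of $B\cE$ factors up to homotopy through the contractible space $B\cE'$.
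\end{proof}

\subsection{Proof of Theorem \ref{thm:Y}}
Merging components while keeping the Euler characteristic fixed may call for a surface of negative genus. We therefore add a base component whose genus is allowed to be negative.

\step1 We construct the category with a base component. Let $\cP^+$ have the same objects as $\cC$. A morphism $M\to N$ is a morphism $W\colon M\sqcup e\to N\sqcup e$ of $\cC$ satisfying two conditions:
\begin{enumerate}
\item the two copies of $e$ lie in the same component, called the \emph{base component};
\item $\pf W=\Gamma\sqcup1_{\partial e}$ for some $\Gamma\colon\partial M\to\partial N$.
\end{enumerate}
Put $\Psi'(W)=(\Gamma,\theta(W))$. This defines a functor $\Psi'\colon\cP^+\to\cD$. Let $W^\circ$ be the union of the components other than the base component. It is a cobordism from a union of components of $M$ to a union of components of $N$.

Let $c$ be the operation of taking the connected sum of the base component with a torus if $\cC$ is oriented, and with a projective plane if it is not. It preserves $W^\circ$ and $\Gamma$, and raises $\theta$ by $2$ or $1$ respectively. It satisfies $(cW')W=c(W'W)=W'(cW)$. So there is a category $\cP$ with
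\[
\cP(M,N)=\operatorname{colim}\big(\cP^+(M,N)\xrightarrow{c}\cP^+(M,N)\xrightarrow{c}\cdots\big),
\]
and $W^\circ$ and $\Psi'$ extend to it.

A morphism of $\cP$ is determined by the pair $(W^\circ,\Psi'W)$. This follows from Lemma \ref{lem:class}, because in the unoriented case the base component is non-orientable after one application of $c$. Conversely, let $W^\circ$ be a morphism of $\cC$ between unions of components of $M$ and $N$, and let $(\Gamma,t)\in\cD(M,N)$ be such that $\pf W^\circ$ is a union of components of $\Gamma$. Then the pair $(W^\circ,(\Gamma,t))$ occurs: choose any connected base component with the required boundary, and correct $\theta$ by a power of $c$. In the oriented case the correction is even by the definition of $\cD$. We shall write morphisms of $\cP$ as such pairs. In a composite, the first entry consists of those components of the glued surface that contain neither base component.

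\step2 We compare $\cP^+$ and $\cP$. Let $Y^+\subset N\cP^+$ and $Y'\subset N\cP$ consist of the simplices whose total composite has no floating component. The base component is never floating. The simplicial monoid $N\N$ acts on $Y^+$ through $c$, and $Y'$ is the levelwise localisation. By Lemma \ref{lem:loc} the map $\lambda\colon Y^+\to Y'$ is a weak equivalence.

There are also simplicial maps $\iota\colon Y\to Y^+$, given by $W\mapsto W\sqcup1_e$, and $\kappa\colon Y^+\to Y$, which regards a morphism of $\cP^+$ as a morphism of $\cC$. Writing $t_e$ for disjoint union with $e$, we have
\begin{equation}\label{eq:te}
\kappa\iota=t_e\ \text{ on }Y,\qquad\Psi\kappa=t_e\Psi'\lambda\ \text{ on }Y^+.
\end{equation}
The morphisms $1_M\sqcup\eta$ form a natural transformation from the identity of $\cC$ to $t_e$. As $\eta$ has no floating component, the resulting simplicial homotopy preserves $Y$. So $t_e$ is homotopic to the identity on $|Y|$, and likewise on $B\cD$.

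\step3 We merge the marked components into the base component. Define $\Phi\colon Z\to Y'$ by sending $(\sigma;A_1,\dots,A_n)$ to the simplex with the same objects and with $i$-th morphism
\[
\big(W_i\smallsetminus A_i,\ \Psi W_i\big).
\]
When two consecutive such morphisms are composed, the base component absorbs exactly those components of $W_{i+1}W_i$ that contain a member of $A_i$ or $A_{i+1}$. Since $\Psi$ is a functor, it follows that $\Phi$ is simplicial. It lands in $Y'$ because the components that are not absorbed are components of $W_{0n}$.

The projection $p$ has two sections: $s_0$ takes $A_i=\emptyset$ for all $i$, and $s_1$ takes $A_i=\pi_0W_i$ for all $i$. There is also a map $j\colon N\cD\to Y'$ sending each morphism $d$ to $(\emptyset,d)$. The maps $s_1$ and $j$ commute with faces, though not with degeneracies. We therefore pass to fat realisations, which are naturally equivalent to the usual ones. By construction
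\[
\Phi s_0=\lambda\iota,\qquad\Phi s_1=j\Psi,\qquad\Psi'j=1.
\]
By Lemma \ref{lem:ran} the sections $s_0$ and $s_1$ are homotopic, so $\lambda\iota\simeq j\Psi$.

\step4 Put $\phi=\kappa\lambda^{-1}j$, where $\lambda^{-1}$ is a homotopy inverse. Using \eqref{eq:te} we find
\[
\phi\Psi\simeq\kappa\lambda^{-1}\lambda\iota\simeq t_e\simeq1,\qquad
\Psi\phi\simeq t_e\Psi'j=t_e\simeq1 .
\]
So $\phi$ is a homotopy inverse of $\Psi$.\qed

\section{Floating components}

\subsection{Factorisation categories}
Let $\Sigma\in\End_\cC(\emptyset)$ be connected and non-empty. The next definition is that of \cite{St2}.

\begin{definition}
An object of $\cF_\Sigma$ is a triple $(M,\alpha,\beta)$ with $M\neq\emptyset$, $\alpha\colon\emptyset\to M$, $\beta\colon M\to\emptyset$ and $\beta\alpha=\Sigma$. A morphism to $(M',\alpha',\beta')$ is a morphism $\gamma\colon M\to M'$ of $\cC$ with $\gamma\alpha=\alpha'$ and $\beta'\gamma=\beta$.
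\end{definition}

Since $\Sigma$ is connected, none of $\alpha,\beta,\gamma$ has a floating component.

\begin{theorem}\label{thm:F}
$B\cF_\Sigma$ is equivalent to the space $X_\Sigma$ of Theorem \ref{thm:main}. In particular it is connected.
\end{theorem}

\begin{proof}
\step1 We reduce to the case that $\alpha$ is a union of discs. Let $\cH\subset\cF_\Sigma$ be the full subcategory on the objects $(T,\eta_T,\beta)$, with $T$ a non-empty union of copies of $e$. We claim that $B\cH\simeq B\cF_\Sigma$. By A.1 it suffices to contract the comma category $\cH/x$ for each $x=(M,\alpha,\beta)$.

An object of $\cH/x$ is a pair $(T,\gamma)$ with $\gamma\colon T\to M$ and $\gamma\eta_T=\alpha$. A morphism to $(T',\gamma')$ is a morphism $\delta\colon T\to T'$ with $\delta\eta_T=\eta_{T'}$ and $\gamma'\delta=\gamma$. As $M\neq\emptyset$, there is a morphism $m\colon M\sqcup e\to M$ with $m(1_M\sqcup\eta)=1_M$. To obtain it, remove a disc from $M\times I$ if $e=S^1$, and mark an interval in the free boundary of $M\times I$ if $e=I$. Define an endofunctor of $\cH/x$ by
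\[
G(T,\gamma)=\big(T\sqcup e,\ m(\gamma\sqcup1_e)\big),\qquad G(\delta)=\delta\sqcup1_e.
\]
The morphisms
\[
(T,\gamma)\xrightarrow{\ 1_T\sqcup\eta\ }G(T,\gamma)\xleftarrow{\ \eta_T\sqcup1_e\ }\big(e,\ m(\alpha\sqcup1_e)\big)
\]
are natural in $(T,\gamma)$. They connect the identity functor to a constant functor, which proves the claim.

\step2 We treat orientable surfaces in an unoriented category. For an object $(M,\alpha,\beta)$, the two orientations of the connected surface $\beta\alpha$ induce two distinct orientations of $M$. A morphism $\gamma$ gives a bijection between these pairs, obtained by orienting $\beta'\gamma\alpha$. This defines a double covering $\tilde\cF\to\cF_\Sigma$.

Orientations of $\alpha$, $\beta$ and $\gamma$ are determined by those of their ends, because there are no floating components. Hence $\tilde\cF$ is the factorisation category of $\Sigma$ in $\cS\cap\cC$, and the deck transformation reverses all orientations. Thus
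\[
B\cF_\Sigma\simeq(B\tilde\cF)_{h\Z/2}.
\]
The involution preserves the subcategory of Step 1. It remains to treat the cases where $\cC$ is oriented or $\Sigma$ is non-orientable, keeping track of the involution in the first. Lemma \ref{lem:class} applies in both.

\step3 Suppose that $e=S^1$. If $\beta\eta_T=\Sigma$, then $\beta$ is $\Sigma$ with some discs removed, and by Lemma \ref{lem:class} it is determined by $T$. So $\cH$ is the category of all $T$ and all $\delta\colon T\to T'$ with $\delta\eta_T=\eta_{T'}$. The natural morphisms $T\to T\sqcup e\leftarrow e$ given by $1_T\sqcup\eta$ and $\eta_T\sqcup1_e$ contract it. With Step 2, this gives the first six rows of the table.

\step4 Suppose that $e=I$. Gluing on $\eta_T$ does not change the homeomorphism type of a surface. An object of $\cH$ is therefore a copy of $\Sigma$ with an embedding of $T$ in its boundary, up to homeomorphism.

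For the same reason, a morphism $\delta$ with $\delta\eta_T=\eta_{T'}$ consists of one disc for each component of $T'$, with the intervals of $T$ placed on the arcs complementary to $T'$. Each such arc has the same end points as the corresponding component of $T'$. So these morphisms $\delta$ correspond to isotopy classes of embeddings of $T$ in the interior of $T'$, and $\beta'\delta$ is obtained from $\beta'$ by composing embeddings.

Let $\cC$ be oriented, and let $J$ be the set of boundary circles of $\beta$ that meet $T$. The components of $T$ on the circle $j\in J$ form a non-empty cyclically ordered set $T_j$. The surface $\beta$ has the genus of $\Sigma$ and has $w-|J|$ further boundary circles. By Lemma \ref{lem:class} it is determined by the family $(T_j)_{j\in J}$, and every family with $1\leq|J|\leq w$ occurs.

An isotopy class of oriented embeddings is a map $\pi_0T\to\pi_0T'$ with a linear order on each fibre. It satisfies $\beta'\delta=\beta$ exactly when, for some injection $f\colon J\to J'$, it is a union of morphisms $T_j\to T'_{f(j)}$ of the cyclic category $\Lambda$ described in A.3. The circles of $\beta'$ outside $f(J)$ become free circles of $\beta$. Hence $\cH$ is equivalent to the Grothendieck construction of the functor $J\mapsto\Lambda^J$ on $\cI_w^{\mathrm{op}}$. By A.2 and A.3,
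\[
B\cH\simeq R_w(B\Lambda)\simeq R_w(BSO(2)).
\]
Reversing orientations reverses all the cyclic and linear orders. By A.3 this is the conjugation action on $BSO(2)$, and Step 2 gives the entry for orientable surfaces in $\cO$.

Finally let $\Sigma$ be non-orientable. By Lemma \ref{lem:class} the same description holds, except that $T_j$ is now a configuration of intervals on an unoriented circle and the embeddings are arbitrary. Choosing an orientation of the circle for each configuration identifies the category of these with $\Lambda\rtimes\Z/2$. So $B\cH\simeq R_w(BO(2))$.
\end{proof}

\subsection{The splitting}

\begin{theorem}\label{thm:split}
There is an equivalence of spectra
\[
k(\cC)\simeq k(\cD)\vee\bigvee_\Sigma\tau_{\geq3}\big(\Sph^2\wedge(B\cF_\Sigma)_+\big)
\]
under which the projection to the first summand is induced by $\Psi$.
\end{theorem}

\begin{proof}
\step1 We split off $k(\cD)$. Call an isomorphism of $\cC$ a \emph{relabelling} if it is the mapping cylinder of a homeomorphism. Let $\mathbf N_n$ be the groupoid of $n$-simplices of $N\cC$, whose morphisms are commuting ladders of relabellings. Under disjoint union, $\mathbf N_\bullet$ is a simplicial symmetric monoidal groupoid. Let $\mathbf Y_\bullet\subset\mathbf N_\bullet$ be the full part on the simplices in $Y$. With $K$ denoting group completion, Lemma \ref{lem:swallow} and A.4 give $|K\mathbf N_\bullet|\simeq k(\cC)$. By the same results and Theorem \ref{thm:Y}, the composite
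\begin{equation}\label{eq:retract}
|K\mathbf Y_\bullet|\to k(\cC)\xrightarrow{\Psi}k(\cD)
\end{equation}
is an equivalence.

Let $\mathbf Q_n\subset\mathbf N_n$ consist of the simplices with $M_0=M_n=\emptyset$. Separating the floating components of $W_{0n}$ from the others gives a symmetric monoidal equivalence $\mathbf N_n\simeq\mathbf Y_n\times\mathbf Q_n$. We make $\mathbf Q_\bullet$ simplicial by applying the operators of the nerve and then discarding non-floating components. The projection $\mathbf N_\bullet\to\mathbf Q_\bullet$ is simplicial, since a floating component of a face of $\sigma$ is a floating component of $\sigma$.

The sequence $K\mathbf Y_n\to K\mathbf N_n\to K\mathbf Q_n$ is a cofibre sequence for each $n$, and so it remains one after realisation. By \eqref{eq:retract} it splits:
\[
k(\cC)\simeq k(\cD)\vee|K\mathbf Q_\bullet|.
\]

\step2 We separate the homeomorphism types. A simplicial operator of $\mathbf Q_\bullet$ either keeps a component of $W_{0n}$ whole or discards all of it. So $|K\mathbf Q_\bullet|\simeq\bigvee_\Sigma|K\mathbf Q^\Sigma_\bullet|$, where $\mathbf Q_n^\Sigma$ consists of the simplices for which every component of $W_{0n}$ is homeomorphic to $\Sigma$.

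Fix $\Sigma$. Let $\mathbf X_n\subset\mathbf Q^\Sigma_n$ be the groupoid of simplices with $W_{0n}=\Sigma$ and some $M_i\neq\emptyset$. The components that meet no $M_i$ are recorded only by their number in each $W_i$, and relabellings act trivially on these numbers. The other components are permuted freely by relabellings. Thus
\[
\mathbf Q_n^\Sigma\simeq\N^n\times\Sym(\mathbf X_n),
\]
where $\Sym$ is the free symmetric monoidal groupoid.

The factors $\N^n$ form a simplicial subobject, namely the nerve of $\N$. In the quotient $\Sym(\mathbf X_\bullet)$, a simplicial operator sends each generator to a generator or to the unit. So the quotient is generated by a pointed simplicial groupoid $(\mathbf X_\bullet)_+$. By A.4 we obtain a cofibre sequence
\begin{equation}\label{eq:cof}
S^1\wedge H\Z\to|K\mathbf Q^\Sigma_\bullet|\to\Sph^0\wedge|B(\mathbf X_\bullet)_+|.
\end{equation}

\step3 We identify the last term. Consider a simplex in $\mathbf X_n$. Since $\Sigma$ is connected, the non-empty objects are consecutive, say $M_a,\dots,M_b$ with $0<a\leq b<n$, and $W_i$ is empty for $i<a$ and for $i>b+1$. The simplex is thus given by $a$, $b$ and a $(b-a)$-simplex of the nerve of $\cF_\Sigma$.

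Let $\mathbf F_\bullet$ be this nerve, made into a simplicial groupoid by relabellings. Then $\mathbf X_n$ consists of those $n$-simplices of the join $\{0\}*\mathbf F_\bullet*\{1\}$ that involve all three factors. A face is sent to the base point in exactly three cases: $d_0$ when $a=1$, $d_n$ when $b=n-1$, and $d_a$ when $a=b$. These are the faces that miss a factor. Hence $(\mathbf X_\bullet)_+$ is the quotient of the join by the simplices that miss a factor. Using Lemma \ref{lem:swallow} for $\cF_\Sigma$, we get
\[
|B(\mathbf X_\bullet)_+|\simeq(\Delta^2\times B\cF_\Sigma)/(\partial\Delta^2\times B\cF_\Sigma)=S^2\wedge(B\cF_\Sigma)_+ .
\]

\step4 We determine the connecting map. By Theorem \ref{thm:F}, the last term of \eqref{eq:cof} is simply connected with $\pi_2=\Z$. So there is an exact sequence
\[
0\to\pi_2|K\mathbf Q^\Sigma_\bullet|\to\Z\to\Z\to\pi_1|K\mathbf Q^\Sigma_\bullet|\to0 .
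\]
The second copy of $\Z$ is generated by the $1$-simplex $\Sigma$. Any object $(M,\alpha,\beta)$ of $\cF_\Sigma$ gives a $2$-simplex of $\mathbf Q^\Sigma_\bullet$ whose middle face is $\Sigma$ and whose outer faces are trivial. Hence $\pi_1$ vanishes. The map $\Z\to\Z$ is then surjective, so bijective, and $\pi_2$ vanishes too. In degrees $\geq3$ the second map of \eqref{eq:cof} is an isomorphism on homotopy groups. Therefore
\[
|K\mathbf Q^\Sigma_\bullet|\simeq\tau_{\geq3}\big(\Sph^2\wedge(B\cF_\Sigma)_+\big).\qedhere
\]
\end{proof}

\section{Classifying spaces and invertible TFTs}

Theorem \ref{thm:main} follows by substituting Proposition \ref{prop:D} and Theorem \ref{thm:F} into Theorem \ref{thm:split}.\qed

\subsection{Homotopy groups and the discrete localisation conjecture}
By Theorem \ref{thm:main} we have $\pi_1B\cC=\Z^r$ and $\pi_2B\cC=0$, and for $n\geq3$
\begin{equation}\label{eq:pi}
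\pi_nB\cC\cong\pi_{n-2}\MT_\cC\oplus\bigoplus_\Sigma\pi^s_{n-2}\big((X_\Sigma)_+\big).
\end{equation}
To make this explicit over $\Q$ we need the homology of $R_w(X)$.

\begin{lemma}\label{lem:R}
Let $X$ be connected, with rational homology concentrated in even degrees. Then $\tilde H_*(R_w(X);\Q)$ is naturally isomorphic to the $w$-th exterior power of $\tilde H_*(X;\Q)$, shifted up in degree by $w-1$.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the category of pairs $(L,J)$ with $|L|=w$ and $\emptyset\neq J\subset L$, whose morphisms are the bijections $L\to L'$ carrying $J$ into $J'$. The homotopy colimit of $X^J$ over the non-empty subsets of $\{1,\dots,w\}$ is the join $X^{*w}$. So the homotopy colimit over $\mathcal J^{\mathrm{op}}$ is the homotopy quotient of $X^{*w}$ by the symmetric group $\mathfrak S_w$.

The functor $\mathcal J\to\cI_w$ is fibred in groupoids, and its fibre over $J$ is equivalent to the finite group $\mathfrak S_{w-|J|}$. Hence the same space is the homotopy colimit over $\cI_w^{\mathrm{op}}$ of spaces equivalent to $X^J\times B\mathfrak S_{w-|J|}$, and its projection to $R_w(X)$ is a rational homology equivalence.

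Finally, the rational reduced homology of $X^{*w}$ is $\tilde H_*(X;\Q)^{\otimes w}$, shifted by $w-1$ and twisted by the sign representation. Its coinvariants are the exterior power.
\end{proof}

\begin{corollary}\label{cor:Q}
Let $n\geq2$.
\begin{enumerate}
\item For $\cN$, $\cNb$ and their oriented versions, $\pi_nB\cC\otimes\Q=0$.
\item $\pi_nB\cS\otimes\Q$ is $\Q$ for $n=4,6,8,\dots$ and is zero otherwise.
\item $\pi_nB\cK\otimes\Q$ is $\Q$ for $n=6,10,14,\dots$ and is zero otherwise.
\item $\pi_nB(\cS\cap\cO)\otimes\Q$ is the sum of $\pi_nB\cS\otimes\Q$ and one copy of $\Q$ for each genus $g\geq0$ and each sequence
\[
0<i_1<\dots<i_w,\qquad w\geq1,\qquad n=w+1+2(i_1+\dots+i_w).
\]
It vanishes for $n=2,3,5,7$ and is infinite dimensional for all other $n$.
\item $\pi_nB\cO\otimes\Q$ is the sum of $\pi_nB\cK\otimes\Q$ and copies of $\Q$ indexed by the sequences in \textup{(4)}. A sequence with even sum contributes one copy for each genus $g\geq0$. If all its entries are even, it contributes a further copy for each number $k\geq1$ of crosscaps. Other sequences do not contribute.
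\end{enumerate}
\end{corollary}
\begin{proof}
By the Thom isomorphism, $\mathit{MTSO}(2)$ has rank one in each even degree $\geq-2$, and $\mathit{MTO}(2)$ has rank one in the degrees $0,4,8,\dots$. All their other rational homotopy groups vanish. The space $\RP^\infty$ is rationally acyclic. This gives (1)--(3) by \eqref{eq:pi}.

The reduced rational homology of $BSO(2)$ has one generator in each degree $2i>0$, on which conjugation acts by $(-1)^i$. That of $BO(2)$ consists of the generators with $i$ even. Now apply Lemma \ref{lem:R}. In (4), the sequences with $w=1$ give all even $n\geq4$ and those with $w=2$ give all odd $n\geq9$, while $w\geq3$ forces $n\geq16$.
\end{proof}

\begin{corollary}
For each of the eight categories, the map $B\cC\to B(\cC[\cC^{-1}])$ is an isomorphism on $\pi_n$ for $n\leq2$, but $\pi_3B\cC$ is not finitely generated. So Conjecture 5.3 of \cite{JT} fails in every case. The map is a rational equivalence if and only if $\cC$ is one of $\cN$, $\cNb$, $\cS\cap\cN$, $\cS\cap\cNb$.
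\end{corollary}
\begin{proof}
The target is the first Postnikov section of $B\cC$, and $\pi_2B\cC=0$. In \eqref{eq:pi} with $n=3$, each of the infinitely many surfaces $\Sigma$ contributes a summand $\pi_1^s(S^0)=\Z/2$. The last assertion follows from Corollary \ref{cor:Q}.
\end{proof}

\subsection{Invertible TFTs}
Let $\mathscr V$ be a symmetric monoidal $\infty$-category. Its invertible objects and their equivalences form the infinite loop space of a connective spectrum $\pic\mathscr V$. An invertible TFT on $\cC$ with values in $\mathscr V$ is a symmetric monoidal functor from $\cC$ to this $\infty$-groupoid. Since $B\cC$ is the universal $\infty$-groupoid under $\cC$, such theories form the space $\operatorname{Map}(k(\cC),\pic\mathscr V)$. Theorem \ref{thm:main} therefore has the following consequence.

\begin{corollary}
The space of invertible TFTs on $\cC$ with values in $\mathscr V$ is
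\[
\operatorname{Map}(S^1\wedge H\Z,\pic\mathscr V)^r\times\operatorname{Map}\big(\tau_{\geq3}(S^2\wedge\MT_\cC),\pic\mathscr V\big)\times\prod_\Sigma\operatorname{Map}\big(\tau_{\geq3}(\Sph^2\wedge(X_\Sigma)_+),\pic\mathscr V\big).
\]
The first factor is the space of theories on the localisation of $\cC$. The other factors are contractible if $\pi_i\pic\mathscr V=0$ for all $i\geq3$.\qed
\end{corollary}

For complex vector spaces $\pic\mathscr V=S^1\wedge H\mathbb C^\times$, and we recover the discrete set $(\mathbb C^\times)^r$ of \cite[Theorem 4.3]{JT}. The bound on $i$ is sharp. Take for $\pic\mathscr V$ the connective cover of the threefold suspension of the Brown--Comenetz dual of the sphere with coefficients $\mathbb C^\times$; its homotopy vanishes above degree $3$. The equivalence classes of theories then form the uncountable group $\operatorname{Hom}(\pi_3B\cC,\mathbb C^\times)$, and only the trivial class factors through the localisation.

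\appendix
\section{Tools from homotopy theory}

\subsection{Theorem A}
If $i\colon\mathscr A\to\mathscr B$ is a functor and every comma category $i/b$ has contractible classifying space, then $Bi$ is an equivalence \cite{Q}. A map of simplicial sets $Z\to Y$ is a weak equivalence if its pullback along every simplex $\Delta^n\to Y$ is weakly contractible \cite[Lemma 1.4.A]{W}.

\subsection{Grothendieck constructions}
The classifying space of the Grothendieck construction of a diagram of categories is naturally equivalent to the homotopy colimit of their classifying spaces \cite{Th}.

\subsection{The cyclic and dihedral categories}
We use the following model of Connes' category $\Lambda$. Its objects are the non-empty finite cyclically ordered sets. A morphism $T\to T'$ is a map with a linear order on each fibre, such that concatenating the fibres in the cyclic order of $T'$ gives the cyclic order of $T$. Reversing all orders is an involution, and $\Lambda\rtimes\Z/2$ is the dihedral category. One has $B\Lambda\simeq BSO(2)$ \cite{C}. One also has $B(\Lambda\rtimes\Z/2)\simeq BO(2)$, with the map to $B\Z/2$ corresponding to the determinant \cite{FL}. Equivalently, the involution of $B\Lambda$ is the conjugation action on $BSO(2)$.

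\subsection{Group completion}
Group completion is a left adjoint from $E_\infty$-spaces to connective spectra; see \cite{S,GGN}. For a symmetric monoidal groupoid $\mathbf G$ we write $K\mathbf G$ for the group completion of $B\mathbf G$. The functor $K$ takes finite products to wedges, and group completion commutes with filtered colimits and geometric realisations. So if $|B\mathbf G_\bullet|$ is connected, it is the infinite loop space of $|K\mathbf G_\bullet|$.

We have $K\N=H\Z$. The Barratt--Priddy--Quillen--Segal theorem gives $K\Sym(\mathbf X)\simeq\Sph^0\wedge(B\mathbf X)_+$, naturally for pointed functors $\mathbf X_+\to\mathbf X'_+$.

\subsection{Two lemmas on nerves}
The first is a form of Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{W}.

\begin{lemma}\label{lem:swallow}
Let $\mathscr G$ be a subgroupoid of a category $\mathscr A$ that contains all objects. Let $Y\subset N\mathscr A$ be a simplicial subset such that a simplex joined to a simplex of $Y$ by a ladder of morphisms of $\mathscr G$ again lies in $Y$. Let $\mathbf Y_n$ be the groupoid of $n$-simplices of $Y$ and such ladders. Then $|Y|\to|B\mathbf Y_\bullet|$ is a weak equivalence.
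\end{lemma}
\begin{proof}
Fix $m$. The simplicial set $n\mapsto N_m\mathbf Y_n$ lies in the nerve of the category whose objects are strings of $m$ morphisms of $\mathscr G$ and whose morphisms are ladders in $\mathscr A$. This category retracts to the constant strings by taking the first object of a string. The retraction is naturally isomorphic to the identity through morphisms of $\mathscr G$, and by hypothesis the resulting simplicial homotopy preserves $N_m\mathbf Y_\bullet$. So $Y\to N_m\mathbf Y_\bullet$ is a homotopy equivalence for every $m$. Now realise in the direction of $m$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let the simplicial monoid $N\N$ act on a simplicial set $Y^+$, and put $Y'_n=Y_n^+\times_{\N^n}\Z^n$. Then $Y^+\to Y'$ is a weak equivalence.
\end{lemma}
\begin{proof}
Consider the two-sided bar constructions
\[
B(Y^+,N\N,N\N)\to B(Y^+,N\N,N\Z)\to Y'.
\]
The left hand term is equivalent to $Y^+$. The first map is a weak equivalence because $N\N\to N\Z$ is one. The $\N^n$-set $\Z^n$ is a filtered colimit of free $\N^n$-sets, so $B(Y_n^+,\N^n,\Z^n)$ is homotopy discrete with set of components $Y'_n$. Hence the second map is a weak equivalence as well.
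\end{proof}

\end{document}
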